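\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}

\title{Segment Visibility Counting in Polygons with Optimal Query Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $m$ points or line segments in a simple polygon with $n$ vertices, we want to count those that are visible from a query point or query segment. Buchin et al.\ answer segment queries in $O(\log n\log nm)$ time with $O(n^2+nm^{2+\eps})$ space. We achieve the optimal query time $O(\log nm)$ with $O(n+m^2/\log^2 m)$ space, for both kinds of objects and queries. More generally, for any $\tau\ge\log m$, we obtain query time $O(\tau+\log n)$ with $O(n+m^2/\tau^2+m^{1+\eps})$ space. The polygon thus contributes only additive terms. Apart from the term $m^{1+\eps}$, the dependence on $m$ is the classical trade-off for half-plane range counting, which is a special case of our problem. As a consequence, the visible pairs between two sets of $m$ segments can be counted in $O(n+m^{4/3+\eps})$ time.
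\end{abstract}

\section{Introduction}

Consider a simple polygon $P$ with $n$ vertices that contains a set $A$ of $m$ \emph{objects}, each a point or a line segment. An object $X$ is \emph{visible} from a point or segment $Q\subset P$ if some segment in $P$ joins a point of $X$ to a point of $Q$; objects do not block one another. A \emph{visibility counting query} asks how many objects are visible from $Q$. Buchin et al.~\cite{buchin} introduced these queries to quantify how well groups of moving entities can see each other. For segment queries, they keep a range searching structure of near-quadratic size for each of $\Theta(n)$ pieces of $P$, and a query consults $O(\log n)$ of them. We show that both factors can be avoided.

\subparagraph*{Related work.}
To our knowledge, the bounds of Buchin et al., listed in Table~\ref{tab}, are the best known for this problem. Earlier work counts visible parts of the polygon itself~\cite{blm,bygi}. For reporting the visibility polygon of a query point, Aronov et al.~\cite{aronov} use a balanced decomposition of $P$. Bhore et al.~\cite{bhore} recently reduced the search time for that problem to $O(\log n)$ with $O(n^{2+\eps})$ space, and to $O(\log n\log\log n)$ with $O(n^2)$ space. For the latter, they group the levels of a decomposition into $O(\log\log n)$ larger ones.

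Half-plane range counting on $m$ points takes $O(\log m)$ time with $O(m^2/\log^2m)$ space, and $O(\sqrt m)$ time with linear space~\cite{mat93}. Chan and Zheng showed how to avoid the logarithmic factors of multilevel structures~\cite{cz23}, and how to locate one point in many line arrangements at once~\cite{cz22}, extending fractional cascading~\cite{cg86}. We borrow from them the use of doubly exponential scales and of pointers between subdivisions. From Buchin et al.\ we take the plan of decomposing $P$ and counting the \emph{invisible} objects by inclusion--exclusion.

\subparagraph*{Results and organisation.}
We work on a real RAM, and all our algorithms are deterministic. Throughout, $\eps>0$ is any fixed constant. Our main result improves every space bound of~\cite{buchin} and has optimal query time.

\begin{theorem}\label{thm:main}
For $m$ points or segments in a simple polygon with $n$ vertices, there is a data structure of size $O(n+m^2/\log^2m)$ that counts the objects visible from a query point or segment in $O(\log nm)$ time. It can be built in $O(n+m^2/\log^{2-\eps}m)$ time.
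\end{theorem}

This is the case $\tau=\log m$ of the following trade-off.

\begin{theorem}\label{thm:trade}
In the same setting, for any $\tau\ge\log m$, there is a data structure of size $O(n+m^2/\tau^2+m^{1+\eps})$ with query time $O(\tau+\log n)$. It can be built in $O(n+m^2/\tau^{2-\eps}+m^{1+\eps})$ time.
\end{theorem}

\begin{table}[t]
\centering
\caption{Earlier and new bounds. `Any' stands for points or segments.}\label{tab}
\medskip
\begin{tabular}{lllll}
\toprule
Objects & Query & Space & Query time & Source\\
\midrule
points & point & $O(n+m^{2+\eps}\log n)$ & $O(\log n\log nm)$ & \cite{buchin}\\
any & point & $O(nm^2)$ & $O(\log nm)$ & \cite{buchin}\\
any & segment & $O(n^2+nm^{2+\eps})$ & $O(\log n\log nm)$ & \cite{buchin}\\
\midrule
any & any & $O(n+m^2/\log^2m)$ & $O(\log nm)$ & Theorem~\ref{thm:main}\\
any & any & $O(n+m^2/\tau^2+m^{1+\eps})$ & $O(\tau+\log n)$ & Theorem~\ref{thm:trade}\\
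any & any & $O(n+m)$ & $O(m^{1/2+\eps}+\log n)$ & Proposition~\ref{prop:linear}\\
\bottomrule
\end{tabular}
\end{table}

We charge each invisible object to one reflex vertex that hides $Q$ from it. In a decomposition of $P$ with $O(\log\log m)$ levels, we consider the last region that contains both this vertex and an endpoint of $Q$. Few objects have an endpoint in this region, so we can afford quadratic space for them. For the other objects, the hidden areas turn out to be nested, so sorted lists suffice.

Section~\ref{sec:prelim} collects our tools, and Section~\ref{sec:roots} proves the geometric facts behind this plan. Section~\ref{sec:search} shows how to search all levels at the cost of a single search. Section~\ref{sec:ds} proves the two theorems. Section~\ref{sec:ext} treats counting visible pairs, linear space, and lower bounds.

\section{Preliminaries}\label{sec:prelim}

We regard a point as a segment with equal endpoints, and we assume that $m$ exceeds a large constant. We also assume general position. All segments avoid $\partial P$, and among the vertices of $P$ and the endpoints of the objects and the query, no three are collinear and no two lie on a vertical line. To simulate this~\cite{em}, push $\partial P$ outwards infinitesimally and then perturb all points by much less. The first step gives every line of sight some clearance, and by compactness neither step makes an invisible pair visible.

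\subparagraph*{Geodesics and pockets.}
We write $\pi(x,y)$ for the shortest path, or \emph{geodesic}, from $x$ to $y$ in $P$. A locally shortest path is a geodesic, and two geodesics intersect in a connected set. A \emph{chord} is a segment that has its endpoints on $\partial P$ and otherwise lies in the interior of $P$. Both closed sides of a chord are \emph{geodesically convex}: with any two points they contain the geodesic between them. We use the standard description of weak visibility by shortest paths.

\begin{lemma}[\cite{ghlst,lp}]\label{lem:pocket}
The points of $P$ that are not visible from a segment $X$ form disjoint \emph{pockets}. Each pocket $K$ has a \emph{root} $u$, which is a reflex vertex visible from $X$, and a \emph{generator} $g$, which is an endpoint of $X$, such that:
\begin{enumerate}
\item[(a)] Prolonging the last edge of $\pi(g,u)$ beyond $u$ gives a chord, the \emph{window}. The pocket is a component of $P$ minus the window, and $y\in K$ if and only if $\pi(g,y)$ bends at $u$.
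\item[(b)] For all $x\in X$ and $y\in K$, the geodesic $\pi(x,y)$ bends at $u$.
\end{enumerate}
A segment that is not visible from $X$ lies in a single pocket.
\end{lemma}

The \emph{turn} of $K$ is the direction, left or right, in which the geodesics from $g$ into $K$ bend at $u$.

The root of the pocket containing $y$ is the apex of the funnel from $y$ to $X$, that is, the vertex where the geodesics from $y$ to the endpoints of $X$ part. (If $X$ is a point, it is the last bend.) The window prolongs one of the funnel edges at the apex. After $O(n)$ preprocessing~\cite{ch91}, we can find the apex and these edges in $O(\log n)$ time~\cite{gh,h91} (see also~\cite{bdd}), and we can shoot a ray in $O(\log n)$ time~\cite{hs}. Hence we can answer a \emph{pocket query} in $O(\log n)$ time: given $X$ and $y$, return the pocket of $X$ that contains $y$, if any.

\subparagraph*{Labels.}
Parametrise $\partial P$ by an interval, and call the parameter of a boundary point its \emph{label}. A pocket meets $\partial P$ in an open arc. We store the two labels bounding this arc, whether the arc wraps around, and on which side of its window the pocket lies. The \emph{carrier} of a segment is the chord containing it; for a point we take the vertical chord. Two ray shooting queries give its two labels.

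\begin{lemma}\label{lem:side}
Whether a segment $Y$ lies in a pocket $K$ is decided by the four comparisons between the labels of $K$ and those of the carrier of $Y$, together with the position of one endpoint of $Y$ relative to the line through the window. The comparisons determine which endpoint is needed.
\end{lemma}
\begin{proof}
If both ends of the carrier lie on the arc of $K$, then $Y\subset K$. If neither does, then $Y\cap K=\emptyset$. If exactly one end $e$ does, then the carrier meets the window once, and only its part between $e$ and the window lies in $K$. So $Y\subset K$ exactly when the endpoint of $Y$ farther from $e$ is on the pocket's side of the line.
\end{proof}

In particular, the test $Y\subset K$ takes constant time. A \emph{labelled line} is a non-vertical line with four real labels. A \emph{filter} consists of a point $z$ and four thresholds, each with a prescribed side. A labelled line \emph{passes} the filter if it lies on the prescribed side of $z$ and, for each $j$, its $j$-th label is on the prescribed side of the $j$-th threshold.

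\begin{corollary}\label{cor:filter}
Each of the following tasks reduces to counting the lines that pass $O(1)$ filters in $O(1)$ stored sets of labelled lines, none larger than the input:
\begin{enumerate}
\item[(a)] count the stored pockets that contain a query segment;
\item[(b)] count the stored segments that lie in a query pocket.
\end{enumerate}
\end{corollary}
\begin{proof}
For (a), split the pockets into four types, according to their side and whether their arc wraps around. Store the lines through the windows, with each label written twice. Treat every outcome of the four comparisons separately; if no line test is needed, add the counts for both sides of $z$. For (b), do the same with the lines dual to the first endpoints of the segments and with those dual to the second endpoints.
\end{proof}

By general position, $z$ never lies on a stored line. We may therefore perturb the stored lines into general position as well.

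\subparagraph*{Range searching.}
Counting $N$ points in axis-parallel boxes of fixed dimension takes $O(\log N)$ time with $O(N^{1+\eps})$ space and preprocessing time~\cite{bm}. We also need two facts about cuttings. Triangles may be unbounded.

\begin{lemma}\label{lem:cut}
Suppose that $N$ lines cross a triangle $\Delta$.
\begin{enumerate}
\item[(a)] If the lines have total weight at most $W$ and $h\ge1$, then in $O(Nh)$ time we can split $\Delta$ into $O(h^2)$ triangles, each crossed by lines of total weight at most $W/h$. This includes the lists of crossing lines and a structure for point location in $O(1+\log h)$ time.
\item[(b)] If $\kappa$ pairs of lines meet inside $\Delta$ and $\sigma\ge1$, then a structure of size $O(N^{1+\eps}+\kappa/\sigma^2)$ counts the lines below a query point of $\Delta$ in $O(\sigma+\log N)$ time. It can be built in $O(N^{1+\eps}+\kappa/\sigma^{2-\eps})$ time.
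\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is Chazelle's cutting theorem~\cite{ch93} with weights~\cite{mat91}. For (b), recall that Matou\v{s}ek's partition tree~\cite{mat93} on the duals of $b$ lines has size $O(b)$, construction time $O(b^{1+\eps})$ and query time $O(\sqrt b)$. This suffices if $N\le\sigma^2$. Otherwise let $h=N/\sigma^2$. A hierarchical $(1/h)$-cutting of $\Delta$ with $O(h^{1+\eps}+\kappa h^2/N^2)$ cells can be computed, with its crossing lists, in $O(Nh^\eps+\kappa h/N)$ time (\cite{ch93}; see \cite[Theorem~1 and the remark after it]{wang}). For each final cell, store the number of lines below it, computed top-down, and a partition tree for the at most $\sigma^2$ lines crossing it. The bounds follow after adjusting $\eps$.
\end{proof}

\subparagraph*{Polygon decomposition.}
A \emph{door} is a vertical chord that avoids the vertices of $P$ and the endpoints of the objects. By general position, it also avoids the endpoints of the query. A \emph{region} is a closed piece of $P$ cut out by at most three doors, and its \emph{corners} are the at most six endpoints of its doors. Regions are geodesically convex. The next lemma is a tree partition in the style of Frederickson~\cite{fred}.

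\begin{lemma}\label{lem:decomp}
Let $1=t_0<t_1<\dots<t_S$ with $S=O(\log m)$. There are nested partitions $\cR_0=\{P\},\cR_1,\dots,\cR_S$ of $P$ such that $\cR_s$ has $O(\min\{t_s,m\})$ regions. Each of them contains at most $\max\{1,2m/t_s\}$ endpoints of objects and, if $s<S$, consists of $O(t_{s+1}/t_s)$ regions of $\cR_{s+1}$, its \emph{children}. After $O(n)$ preprocessing that depends only on $P$, we can compute the partitions in $O(m\log nm)$ time and find all regions containing a query point in $O(\log nm)$ time.
\end{lemma}
\begin{proof}
Contracting every maximal vertical segment of $P$ to a point gives a tree of maximum degree three, which we obtain from the trapezoidal decomposition. Doors are points on its edges, and the endpoints of the objects are distinct marked points on its edges.

Consider a region with $k\ge2$ marks. A cut next to the centroid leaves at most $2k/3$ marks on either side. If one side now has four doors, cut it again so that two of them lie on either side; this is possible since all degrees are at most three. We get at most three regions. Repeat this, and let $\cR_s$ consist of the first regions with at most $\max\{1,2m/t_s\}$ marks.

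For any $w\ge1$, the regions of this process whose number of marks is in $(w,3w/2]$ have disjoint interiors. Summing a geometric series, we see that going from $k$ marks down to at most $w$ takes $O(k/w)$ splits. This gives the bounds on the numbers of regions.

With lowest common ancestor queries, we can run the process on the compressed subtree spanned by the marks, which has size $O(m)$. The process has depth $O(\log m)$. To locate a point, we descend through it, reading off the side of each door from the labels of the vertical chord through the point.
\end{proof}

\section{Pockets and Their Roots}\label{sec:roots}

Fix a query $Q=\overline{pq}$, and let $X$ be an object that is not visible from $Q$. Write $u(X)$ for the root of the pocket of $X$ that contains $Q$, and $v(X)$ for the root of the pocket of $Q$ that contains $X$. Whenever we use this notation, it is understood that $X$ is invisible.

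\begin{lemma}\label{lem:order}
For all $x\in X$ and $y\in Q$, the geodesic $\pi(x,y)$ bends at $u(X)$ and at $v(X)$, and $v(X)$ does not come before $u(X)$.
\end{lemma}
\begin{proof}
Let $u=u(X)$ and $v=v(X)$. Both bends exist by Lemma~\ref{lem:pocket}(b). If $v$ came before $u$, then $v\notin\pi(u,y)$. Take a point $x'\in X$ that sees $u$. Then $\pi(x',y)$ is the segment $\overline{x'u}$ followed by $\pi(u,y)$. It does not bend at $v$, a contradiction.
\end{proof}

The next lemma makes the correction term in our inclusion--exclusion depend on labels only.

\begin{lemma}\label{lem:both}
Let $K$ be a pocket of an object $X$ with root $u$, and let $K'$ be a pocket of $Q$ with root $v\ne u$. Then $Q\subset K$ and $X\subset K'$ both hold if and only if $v\in K$ and $u\in K'$.
\end{lemma}
\begin{proof}
Let $g$ and $g'$ be the generators of $K$ and $K'$. If $Q\subset K$ and $X\subset K'$, then $\pi(g,g')$ bends first at $u$ and then at $v$. So $\pi(g,v)$ bends at $u$ and $\pi(g',u)$ bends at $v$. Lemma~\ref{lem:pocket}(a) gives $v\in K$ and $u\in K'$.

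Conversely, let $v\in K$ and $u\in K'$, and take any $y\in Q$. Then $\pi(g,v)$ bends at $u$, and $\pi(u,y)$ bends at $v$. These paths overlap in $\pi(u,v)$, which has positive length, so their union is locally shortest. Hence it is $\pi(g,y)$, and $y\in K$. The proof of $X\subset K'$ is symmetric.
\end{proof}

\begin{lemma}\label{lem:corner}
Let $R$ be a region. Suppose that a pocket has its root in $R$ and a point outside $R$, or its root outside $R$ and a point in $R$. Then it contains a corner of $R$.
\end{lemma}
\begin{proof}
The pocket is connected and comes arbitrarily close to its root, which is not on a door. So it meets a door of $R$. The window meets this door at most once, so the pocket contains one of the door's endpoints.
\end{proof}

As the pockets of a segment are disjoint, at most six of them contain a corner of $R$, and six pocket queries find them.

\begin{lemma}\label{lem:nested}
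Let $D$ be a door of a region $R$, and let $c$ be a point. Consider pockets, possibly of different objects, that contain $c$, have their roots in $R$, have their generators beyond $D$, and all have the same turn. These pockets are totally ordered by inclusion.
\end{lemma}
\begin{proof}
Take two of them, $K_1$ and $K_2$, with roots $u_j$ and generators $g_j$. Let $B$ be the closed side of $D$ that does not contain $R$. The geodesic from $g_j$ to any point of $K_j$ or of its window passes through $u_j\notin B$. Since $B$ is geodesically convex and contains $g_j$, both $K_j$ and its window avoid $B$.

Suppose that the windows cross at an interior point $z$. The geodesic $\pi(z,g_j)$ runs along the window, goes straight through $u_j$, and later reaches $D$. Let $\gamma_j$ be its part up to its first point on $D$. The paths $\gamma_1$ and $\gamma_2$ leave $z$ in different directions, so they share only $z$. Together with a piece of $D$ they form a Jordan curve, whose interior $T$ lies in $P$.

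The set $T$ is to the left of one of the paths and to the right of the other. The turns are equal, so the exterior of $P$ touches $\gamma_1$ at $u_1$ from the same side as it touches $\gamma_2$ at $u_2$. Near one of the roots, $T$ therefore contains points outside $P$, a contradiction.

So the windows do not cross. Each pocket is the side of its window that avoids $B$, and hence the two pockets are nested or disjoint. Both contain $c$, so they are nested.
\end{proof}

\section{Searching Many Sets at Once}\label{sec:search}

Fix a small constant $0<\eta\le1/22$ and a parameter $\tau\ge\log m$. The notation $O(\eta)$ hides an absolute constant; other constants may depend on $\eta$. Call a structure \emph{small} if it has size $O(m^2/\tau^2+m^{1+O(\eta)})$ and can be built in $O(m^2/\tau^{2-\eta}+m^{1+O(\eta)})$ time.

Define the scales $t_s=2^{a_s}$ by $a_0=0$ and $a_s=\lfloor(1+\eta)a_{s-1}\rfloor+1$. Then
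\[
t_{s-1}^{1+\eta}\le t_s\le2t_{s-1}^{1+\eta},\qquad
2\le t_s/t_{s-1}\le2t_s^{\eta},\qquad
\sum_{i\le s}\log t_i=O(\log t_s).
\]
Only $O(\log\log m)=O(\log\tau)$ scales are at most $m^2$. Thus, if we spend $O(\log\tau+\log t_s)$ time on each such scale, the total is $O(\log^2\tau+\log m)=O(\tau)$.

\subsection{Nested Pockets}

\begin{lemma}\label{lem:lists}
Let $t_S=m^{O(\eta)}$. For each level $1\le s\le S$, suppose we are given $O(t_s^2)$ lists, each of at most $m$ pockets that are totally ordered by inclusion. There is a structure, small apart from an additive $O(n)$ in size and construction time, for the following query. Given $Q$ and $O(1)$ lists of each level, count the pockets containing $Q$ in these lists, in $O(\tau+\log n)$ total time.
\end{lemma}
\begin{proof}
Sort each list from large to small, using the labels. The pockets that contain a given point then form a prefix. From each list of level $s$, sample every $b_s$-th pocket, where $b_s=\lceil\tau\rceil t_s^4$. Let $H_s$ be the set of windows sampled at levels $s$ and higher. Then $|H_s|=O(m/(\tau t_s^2))$, and $H_s$ divides $P$ into $O(1+|H_s|^2)$ faces.

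Each such face stores a pointer to the face of $H_{s+1}$ that contains it. For every list of level $s$, it also stores how many sampled pockets contain the face. These tables have total size
\[
\sum_s O\bigl(t_s^2(1+|H_s|^2)\bigr)=O(t_S^2+m^2/\tau^2),
\]
and we fill them by walking from face to face. For $H_1$ only, we build the full subdivision of $P$ with a point location structure. This takes $O(n+m\log m+m^2/\tau^2)$ time and space~\cite{ch91,ce,kirk}.

A query locates $p$ and $q$ among the faces of $H_1$ and follows the pointers. A pocket contains $Q$ if and only if it contains $p$ and $q$. So for a list of level $s$, the smaller of the two stored numbers determines the answer up to $b_s$. A binary search with Lemma~\ref{lem:side} finishes in $O(\log b_s)=O(\log\tau+\log t_s)$ time.
\end{proof}

\subsection{Lines}

\begin{lemma}\label{lem:lines}
Let $t_L\le m^2$. For each level $1\le r\le L$, let $\cG_r$ be a family of $t_r^{O(1)}$ non-empty sets of lines. Suppose that each set has size $O(r+mt_r^{4\eta-1})$ and that their total size is $O(mt_r^{7\eta})$. There is a small structure that, given a point $z$ and $O(1)$ sets of each level, counts the lines below $z$ in these sets in $O(\tau)$ total time.
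\end{lemma}
\begin{proof}
Treat occurrences of a line in different sets as different lines, and give each line of level $r$ weight $1/t_r$. The total weight is $W=O(m)$. Put $\rho_r=(\tau t_r)^C$ for a large constant $C$, and note that $\rho_{r+1}=O(\rho_r^{1+\eta})$.

\emph{Nested cuttings.} We build subdivisions $\Xi_r$ of the plane for decreasing $r$. In $\Xi_r$, the lines of levels at most $r$ that cross any one cell have weight at most $\rho_r$; in particular, there are at most $\rho_rt_r$ of them. If $\rho_r\ge W$, the only cell is the plane. Otherwise, we refine each cell of $\Xi_{r+1}$ by Lemma~\ref{lem:cut}(a) with $h=\min\{W,\rho_{r+1}\}/\rho_r$. We lose a constant factor in each of $O(\log\tau)$ rounds, so a non-trivial $\Xi_r$ has $\tau^{O(1)}m^2/\rho_r^2$ cells. Here and below, the $O(1)$ exponents do not depend on $C$.

For every cell $\Delta\in\Xi_r$ and every set $G\in\cG_r$, we store the number of lines of $G$ below $\Delta$. The lines of $G$ that cross $\Delta$ go into the structure of Lemma~\ref{lem:cut}(b), with $\eps=\eta$ and $\sigma_r=\lceil\tau/t_r^{1/8}\rceil$.

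\emph{Size and construction time.} First ignore the $\kappa$-terms of Lemma~\ref{lem:cut}(b). We obtain the counts of a cell, for all sets of levels at most $r$, from those of its parent by scanning the parent's crossing list. So a cell of a non-trivial $\Xi_r$ costs $\rho_r^{1+\eta}t_r^{O(1)}$ time and space, which also covers its share of the cutting construction. The whole level costs
\[
m^2(\tau t_r)^{O(1)}/\rho_r^{1-\eta}=O\bigl(m^2/(\tau^2t_r)\bigr)
\]
if $C$ is large enough. A level with trivial $\Xi_r$ costs $O((mt_r^{7\eta})^{1+\eta})=m^{1+O(\eta)}$.

Two lines meet inside at most one cell of $\Xi_r$. Hence the values $\kappa$ of level $r$ sum to at most
\[
\sum_{G\in\cG_r}|G|^2=O\bigl(mt_r^{7\eta}(r+mt_r^{4\eta-1})\bigr)=O\bigl(m^2t_r^{-1/2}+m^{1+O(\eta)}\bigr).
\]
Dividing by $\sigma_r^2$ turns the first term into $O(m^2t_r^{-1/4}/\tau^2)$. Dividing by $\sigma_r^{2-\eta}$ turns it into $O(m^2t_r^{-1/4}/\tau^{2-\eta})$. Summing over $r$ shows that the structure is small.

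\emph{Query.} We locate $z$ in all $\Xi_r$ by descending through the refinements. The costs telescope to $O(\log m)$. A set of level $r$ then takes $O(\sigma_r+\log(\rho_rt_r))=O(\tau/t_r^{1/8}+\log\tau+\log t_r)$ time. These terms sum to $O(\tau)$.
\end{proof}

\subsection{Labelled Lines}

Handling each label with its own range tree would multiply the number of sets that a query visits. Instead, we decompose all labels together, so that a query needs only $O(1)$ sets per scale.

\begin{lemma}\label{lem:labelled}
Let $t_S\le m$. For $1\le s\le S$, let $\cF_s$ be a family of $O(t_s^2)$ sets of labelled lines, each of size $O(m/t_{s-1})$, and of total size $O(mt_s^{2\eta})$. There is a small structure for the following query. Given a filter and at most one chosen set from each $\cF_s$, count the lines of the chosen sets that pass the filter, in $O(\tau)$ time.
\end{lemma}
\begin{proof}
By keeping reflected copies, we may assume that the filter asks for lines below $z$ with labels below the thresholds. Again we treat different occurrences of a line as different lines. A line in a set of $\cF_s$ has \emph{stage} $s$.

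\emph{Rescaling.} Give each line of stage $s$ weight $w_s=c/(mt_s^{3\eta})$, where the constant $c<1$ makes the total weight less than $1$. For each $j$, sort all lines by their $j$-th label. Replace this label by the weight of the preceding lines plus half the line's own weight. At query time, a binary search replaces the $j$-th threshold by the weight of the lines whose $j$-th label passes it. No comparison changes its outcome. All values now lie in $[0,1)$, and a label differs from its threshold by at least $w_S/2$.

An \emph{$r$-cell} is an interval $[i/t_r,(i+1)/t_r)$ with $i$ an integer. Let $L$ be the least index with $t_L\ge2/w_S$. Then $m\le t_L\le m^2$, and a label never shares its $L$-cell with its threshold.

\emph{Signatures.} Fix a query. Every line has five \emph{depths}. Depth $0$ is its stage. For $1\le j\le4$, depth $j$ is the least $r$ for which its $j$-th label and the $j$-th threshold lie in different $r$-cells.

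Choose a constant $k$ such that, for all $r>k$,
\begin{equation}\label{eq:k}
t_{r-k}\prod_{s\le\min\{S,r-k\}}(1+|\cF_s|)\le t_r^{\eta}.
\end{equation}
This is possible because the left side is $t_{r-k}^{O(1)}$, with an exponent independent of $k$, and $\log t_{r-k}\le(1+\eta)^{-k}\log t_r$.

The \emph{signature} of a line consists of its largest depth $r$, called its \emph{level}, and the tuple $(d_0,\dots,d_4)$ of its depths, in which every value at most $r-k$ is replaced by `low'. There are $O(1)$ signatures of each level.

\emph{Canonical sets.} Consider the lines of the chosen sets that have a given signature of level $r$ and pass all four thresholds. They are exactly the lines that meet the following conditions.
\begin{itemize}
\item If $d_0$ is not low, the line is in the set chosen from $\cF_{d_0}$. If $d_0$ is low, it is in one of the sets chosen at stages up to $r-k$.
\item If $j\ge1$ and $d_j$ is not low, the $j$-th label lies in the same $(d_j-1)$-cell as the threshold, but in an earlier $d_j$-cell. If $d_j$ is low, it lies in an earlier $(r-k)$-cell than the threshold.
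\end{itemize}
So this set of lines is determined by a \emph{key}: the signature, the choices named in the first condition, and one cell for each threshold. There are $O(t_r^6)$ keys of level $r$. Let $\cG_r$ be the family of their non-empty sets. We check the size conditions of Lemma~\ref{lem:lines}.

Fix a line and a signature, and count the keys whose set contains the line. By~\eqref{eq:k}, a low coordinate leaves at most $t_r^\eta$ possibilities. If $d_0$ is not low, it leaves one. Any other coordinate $j$ leaves at most $t_{d_j}/t_{d_j-1}\le2t_r^\eta$. So a line is in $O(t_r^{5\eta})$ sets of $\cG_r$. Only the $O(mt_r^{2\eta})$ lines of stage at most $r$ occur, so the total size is $O(mt_r^{7\eta})$. Enumerating these possibilities constructs all the sets in $m^{1+O(\eta)}$ time.

In every signature of level $r$, some $d_j$ equals $r$. If $j=0$, the set has size $O(m/t_{r-1})=O(mt_r^{\eta-1})$. Otherwise, the $j$-th labels of its lines lie in one $(r-1)$-cell. Labels of stage $s$ are at least $w_s$ apart, so the set has size at most
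\[
\sum_{s\le\min\{S,r\}}\Bigl(1+\frac1{t_{r-1}w_s}\Bigr)=O\bigl(r+mt_r^{4\eta-1}\bigr).
\]

We store the families $\cG_r$ as in Lemma~\ref{lem:lines}, with a search tree on the keys of each level. A query computes and looks up its $O(1)$ keys of level $r$ in $O(\log t_r)$ time. It then counts the lines below $z$ in the corresponding sets.
\end{proof}

With $S=1$, the lemma applies to a single set. By Corollary~\ref{cor:filter}, we can therefore count the pockets containing a query segment, or the segments in a query pocket, among $N=O(m)$ stored ones. This takes $O(\tau+\log n)$ time and $O(N^2/\tau^2+N^{1+O(\eta)})$ space. We call this a \emph{basic structure}.

\section{Segment Queries}\label{sec:ds}

For $A'\subseteq A$, let $I(A')$ be the number of objects of $A'$ that are not visible from $Q=\overline{pq}$. We compute $I(A)$ and return $m-I(A)$. For a region $R$, let $A_R$ be the set of objects with an endpoint in $R$.

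\subsection{The Data Structure}

Let $S$ be the least index with $t_S\ge m^\eta$, so that $t_S=O(m^{2\eta})$. Apply Lemma~\ref{lem:decomp} with the scales $t_0,\dots,t_S$, and call the regions of $\cR_S$ \emph{final}.

\subparagraph*{The data structure for contexts.}
A \emph{context} of level $s$, for $1\le s\le S$, is a pair $(R,\Gamma)$, where $R\in\cR_{s-1}$ and $\Gamma$ is a set of one or two children of $R$. There are $O(t_s^2)$ contexts of level $s$. In each context we fix a member $R'$ of $\Gamma$.

A \emph{candidate} of the context is a pocket of an object that contains a corner of $R'$ and has its root in $R$ but in no member of $\Gamma$. Each object gives at most six candidates. They are \emph{near} if the object is in $A_R$, and \emph{far} otherwise.

\begin{description}
\item[C1.] We store the sets of near candidates of all contexts using Corollary~\ref{cor:filter}(a) and Lemma~\ref{lem:labelled}. The lemma applies: a context of level $s$ has $O(m/t_{s-1})$ near candidates, and an object gives near candidates in $O((t_s/t_{s-1})^2)=O(t_s^{2\eta})$ contexts of that level.
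\item[C2.] We split the far candidates of each context into at most $36$ lists. The list of a candidate is given by its turn, by the first corner of $R'$ that it contains, and by the door of $R$ beyond which its generator lies. By Lemma~\ref{lem:nested}, each list is totally ordered by inclusion. We store all lists as in Lemma~\ref{lem:lists}.
\end{description}

\subparagraph*{The data structure for final regions.}
We keep one basic structure on the objects of $A$. For each final region $R$, we also store:
\begin{description}
\item[F1.] A basic structure on the objects of $A_R$.
\item[F2.] The set $\mathcal K_R$ of those pockets of objects that contain a corner of $R$ and have their root outside $R$. Each is stored as a point for orthogonal range counting; its coordinates are its two labels and the label of its root.
\item[F3.] A recursive instance for $A_R$, in the same polygon $P$.
\end{description}

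\subparagraph*{Recursive instances.}
An instance with at most one object is answered by a pocket query and Lemma~\ref{lem:side}. Any other recursive instance is built as above, with one change: its decomposition has a single level, with $t_1$ replaced by $t=\lceil m^{\eta/2}\rceil$. Here $m$ is still the size of the original input.

Every context of such an instance has $R=P$. So there are no far candidates, and C2 is not needed. For C1, we give each of the $O(t^2)$ contexts its own basic structure. All instances share the preprocessing of $P$.

\subsection{Counting the Invisible Objects}

The following two lemmas hold for every instance; we state them for $A$. Let $R_s(p)$ and $R_s(q)$ be the regions of $\cR_s$ that contain $p$ and $q$, and put $N_s=R_s(p)\cup R_s(q)$. For each of the one or two regions $R\in\{R_{s-1}(p),R_{s-1}(q)\}$, let $\Gamma$ consist of the children of $R$ that contain $p$ or $q$. We call these contexts $(R,\Gamma)$ \emph{active}.

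Since $P=N_0\supseteq N_1\supseteq\dots\supseteq N_S$, the vertex $u(X)$ of an invisible object lies either in $N_S$ or in exactly one of the sets $N_{s-1}\setminus N_s$.

\begin{lemma}\label{lem:contexts}
The number of objects with $u(X)\in N_{s-1}\setminus N_s$ equals the number of candidates that contain $Q$, summed over the active contexts of level $s$.
\end{lemma}
\begin{proof}
A vertex is in $N_{s-1}\setminus N_s$ if and only if, for some active context $(R,\Gamma)$ of level $s$, it lies in $R$ but in no member of $\Gamma$. This context is then unique. A pocket that has such a root and contains $Q$ has a point in $R'$. By Lemma~\ref{lem:corner}, it is a candidate. Conversely, a candidate that contains $Q$ is the only pocket of its object $X$ to do so, and its root is $u(X)$.
\end{proof}

It remains to count the objects with $u(X)$ in a final region that contains $p$ or $q$.

\begin{lemma}\label{lem:final}
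Let $R\in\{R_S(p),R_S(q)\}$. The number of objects with $u(X)\in R$ is
\[
I(A_R)+\sum_{K'}\Bigl(\bigl|\{X\in A\setminus A_R:X\subset K'\}\bigr|
-\bigl|\{K\in\mathcal K_R:\operatorname{root}(K')\in K,\ \operatorname{root}(K)\in K'\}\bigr|\Bigr),
\]
where $K'$ ranges over the at most six pockets of $Q$ that have their root in $R$ and contain a corner of $R$.
\end{lemma}
\begin{proof}
Pick $y\in Q\cap R$. By Lemma~\ref{lem:order}, $v(X)$ lies on $\pi(u(X),y)$, so $u(X)\in R$ implies $v(X)\in R$. The number we want is therefore
\[
|\{X:v(X)\in R\}|-|\{X:v(X)\in R,\ u(X)\notin R\}|.
\]

If an invisible object has an endpoint $x\in R$, then $\pi(x,y)\subset R$, and both $u(X)$ and $v(X)$ lie in $R$. So $A_R$ contributes $I(A_R)$ to the first term and nothing to the second.

Now let $X\notin A_R$. If $v(X)\in R$, the pocket of $Q$ containing $X$ has a point outside $R$. By Lemma~\ref{lem:corner}, it is one of the pockets $K'$. Conversely, $X\subset K'$ implies $v(X)\in R$. This accounts for the rest of the first term.

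If moreover $u(X)\notin R$, the pocket of $X$ containing $Q$ belongs to $\mathcal K_R$, again by Lemma~\ref{lem:corner}. So the second term counts the pairs $(K,K')$ in which $K\in\mathcal K_R$ contains $Q$ and $K'$ contains the object of $K$. One root of such a pair is in $R$ and the other is not, so Lemma~\ref{lem:both} gives the stated condition.
\end{proof}

We can now prove Theorem~\ref{thm:trade}, and with it Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:trade}]
Lemmas~\ref{lem:contexts} and~\ref{lem:final} together give $I(A)$.

\emph{Recursion.} An instance at depth one has at most $2m^{1-\eta}$ objects. Each further step divides the size by at least $t/2$, until at most one object is left. So the depth is $O(1/\eta)$. An object has at most two endpoints, so the total size of the instances at most doubles with each step and is $O(m)$ overall.

\emph{Query time.} A query recurses into at most two instances at a time, so it visits $O(1)$ instances. In each, we find the regions of $p$ and $q$ in $O(\log nm)$ time. There are at most two active contexts per level. Hence $O(1)$ queries to C1 and C2 evaluate Lemma~\ref{lem:contexts} for all levels together.

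For Lemma~\ref{lem:final}, we find the pockets $K'$ by pocket queries. The first count in the sum is the difference of two answers of basic structures. The second count takes $O(1)$ box queries to F2, since a vertex lies in a pocket exactly when its label is on the pocket's arc. Every step takes $O(\tau+\log n)$ time.

\emph{Space and preprocessing time.} In the top instance, C1 is small, and so is C2 apart from an additive $O(n)$. The basic structures are small in total, because $\sum_R|A_R|\le2m$. The structures F2 cost $O(t_Sm^{1+\eta})$.

A recursive instance with $m'$ objects has size $O(t^2(m'^2/\tau^2+m'^{\,1+O(\eta)}))$. We have $t^2=O(m^\eta)$, and the squares $m'^2$ sum to $O(m^{1-\eta}\cdot m)$. So the recursive instances have total size $O(m^2/\tau^2+m^{1+O(\eta)})$. The same calculation bounds their construction time.

Finally, computing all decompositions, carriers and pockets takes $m^{1+O(\eta)}\log n$ time. This is $O(n)$ if $n\ge m^4$, and $m^{1+O(\eta)}$ otherwise. Choosing $\eta$ small in terms of $\eps$ completes the proof.
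\end{proof}

\section{Extensions and Future Work}\label{sec:ext}

\subsection{Counting Visible Pairs}

The motivating problem of Buchin et al.\ is to count the visible pairs between two sets of $m$ objects. They obtain $O(n+m^{3/2+\eps}\log n\log nm)$ time for points. Their bound for segments includes the terms $n^2m^{1/2+\eps}$ and $nm^{3/2+\eps}$.

\begin{corollary}
For two sets of $m$ points or segments in $P$, the mutually visible pairs can be counted in $O(n+m^{4/3+\eps})$ time.
\end{corollary}
\begin{proof}
Store one set as in Theorem~\ref{thm:trade} with $\tau=m^{1/3}$, and query with every object of the other set. Note that $m\log n=O(n+m\log m)$.
\end{proof}

\subsection{Linear Space}

\begin{proposition}\label{prop:linear}
Visibility counting queries can be answered in $O(m^{1/2+\eps}+\log n)$ time with $O(n+m)$ space.
\end{proposition}
\begin{proof}
If $n\ge m^2$, use Theorem~\ref{thm:main}. Otherwise $\log n=O(\log m)$. For a small constant $\delta$, apply Lemma~\ref{lem:decomp} with $t_s=\lceil m^\delta\rceil^s$ until $t_S\ge2m$. This takes $O(1)$ levels. At each level, assign every object to the region of its first endpoint. A query splits $P$ into $O(m^\delta)$ regions that contain neither $p$ nor $q$, and at most two final regions. The at most two objects of the latter are tested directly.

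Let $R$ be one of the other regions, and let $X$ be an invisible object assigned to it. By Lemma~\ref{lem:order} and geodesic convexity, $v(X)\in R$ implies $u(X)\in R$. So we count the objects with $u(X)\in R$, add those with $v(X)\notin R$, and subtract those with both properties. By Lemma~\ref{lem:corner}, only pockets that contain a corner of $R$ are involved. The first two counts are thus instances of Corollary~\ref{cor:filter}. By Lemma~\ref{lem:both}, the third depends only on labels.

A range tree on the labels with fan-out $m^\delta$ has constant depth and linear size, and a query selects $O(m^{4\delta})$ of its canonical sets. With a partition tree~\cite{mat93} on each canonical set, the total query time is $O(m^{1/2+5\delta})$.
\end{proof}

\subsection{Lower Bounds}

The query time of Theorem~\ref{thm:main} is optimal for algebraic decision trees, regardless of space. For one point with $\Omega(n)$ pockets, the query points with answer zero form $\Omega(n)$ components, which forces depth $\Omega(\log n)$~\cite{benor}. Also, $m$ points placed around a single reflex vertex can produce $m+1$ different answers.

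For the space, we give a reduction.

\begin{proposition}
Half-plane range counting on $m$ points reduces to visibility counting with $m$ point objects, point queries and $n=4m+4$. The reduction adds $O(m)$ space and $O(\log m)$ query time.
\end{proposition}
\begin{proof}
By duality, we must count the lines below a query point. Scale and translate so that all crossings lie in the unit square and every line meets both its vertical sides. Queries outside the square are answered by a binary search.

Surround the square by a wider rectangle, tall enough that all lines cross its left side. They do so at distinct points. Directly above each of these points, open a tiny gap in the side, and attach behind it a small trapezoidal niche that widens away from the gap. Inside the niche, place an object on the corresponding line, at a distance from the gap that is much smaller than the height of the gap. This object sees exactly the points of the square that lie on or above its line.
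\end{proof}

So any improvement of the term $m^2/\tau^2$ in Theorem~\ref{thm:trade} would carry over to half-plane range counting. This is a reduction only; we do not prove an unconditional lower bound on the space.

\subsection{Open Problems}

Theorem~\ref{thm:trade} gives space $O(n+m^2/\tau^2)$ whenever $\tau\le m^{1/2-\eps}$ or $n\ge m^{1+\eps}$. In the remaining range we lose a factor $m^\eps$, either in the space or in the query time. In particular, we do not know whether $O(n+m)$ space allows query time $O(\sqrt m+\log n)$. Our method also relies on subtraction, so it does not report the visible objects in output-sensitive time.

\end{document}
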